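\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\P{\mathbb P}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\OO{{\cal O}}
\def\val{\mathop{\rm val}}

\newtheorem{theorem}{Theorem}
\newtheorem{statement}{Statement}
\newenvironment{definition}{\smallskip\noindent{\bf Definition\/}:}{\smallskip\par}
\newenvironment{example}{\smallskip\noindent{\bf Example\/}.}{\smallskip\par}
\newenvironment{remark}{\smallskip\noindent{\bf Remark\/}.}{\smallskip\par}
\newenvironment{remarks}{\smallskip\noindent{\bf Remarks\/}.}{\smallskip\par}
\newenvironment{proof}{\noindent{\bf Proof\/}.}{{ $\Box$}\smallskip\par}

\title{Equivariant Poincar\'e series of filtrations,\\ topology and Lipschitz geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an action of a finite group $G$ on the plane, Campillo, Delgado and Gusein-Zade attached to $r$ valuations a Poincar\'e series in the Grothendieck ring of $(G,r)$-sets. We describe when two collections of curve and divisorial valuations have the same series. This gives a necessary and sufficient condition for the series to determine the equivariant topology, and we show that the topology in turn determines the collection up to an equivariant bi-Lipschitz symplectic homeomorphism. Collections made of one invariant branch and some divisors are treated separately.
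\end{abstract}

\section*{Introduction}

The Poincar\'e series of a plane curve singularity determines its topological type \cite{Duke,Yam}, and the same holds for a set of divisorial valuations on $\OO_{\C^2,0}$ \cite{FAOM}. For an action of a finite group $G$, Campillo, Delgado and Gusein-Zade defined a $G$-Poincar\'e series $P^G$ in \cite{RMC}. In \cite{Ark} they proved that it determines the equivariant topology of a collection of divisorial valuations. They stated a similar theorem for curves under two assumptions: the branches lie in different orbits, and no smooth branch is preserved by a non-scalar element. Under the same assumptions they later treated a coarser series \cite{RMC2} and a weaker equivalence, which see only the orbits of the valuations \cite{Doc}. The non-equivariant type of a symmetric set of valuations is recovered in \cite{MN}. None of these theorems covers collections containing both curves and divisors, whose topology is not always determined even for the trivial group (see \cite{MN}).

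Here we allow such mixed collections, repeated orbits and invariant smooth branches, and we find what the series forgets. Theorem~\ref{tree} is a criterion for two series to be equal, even for different actions. It shows that the series of \emph{any} collection of branches determines the $G$-resolution graph of the curve formed by their shifts. For a fixed action there are just two ambiguities (Theorem~\ref{fibre}): valuations can be moved on the terminal edges of the graph, and certain pairs of tails can be interchanged. The second gives at most eight possibilities, and eight do occur. Theorem~\ref{main} deduces a necessary and sufficient condition for $P^G$ to determine the equivariant topology. An example shows that the theorem on curves in \cite{Ark} needs a correction. The case left incomplete is that of one invariant branch together with divisorial valuations, which occurs only for Abelian $G$. There the criterion needs one more integer, which we bound but whose possible values we do not list.

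We also strengthen the conclusion of these theorems. Whenever two collections are equivariantly homeomorphic, with orientations preserved, the homeomorphism can be chosen bi-Lipschitz, smooth outside the origin and symplectic, hence volume preserving (Theorem~\ref{lip}). Without the group and the symplectic form this is known from the work of Pham and Teissier \cite{PT} and of Neumann and Pichon \cite{NP}.

\section{$G$-equivariant trees}\label{sec1}

Let $G$ act faithfully on $(\C^2,0)$. We may assume that the action is linear and unitary. Let $Z$ be the subgroup of scalar elements. Isotropy subgroups are denoted by subscripts. A line $p\in\P^1$ is \emph{special} if $G_p\ne Z$. Then $G_p$ is Abelian and fixes exactly two lines, $p$ and $p^\perp$. The special lines form at most three orbits.

A \emph{collection} is a sequence $v_1,\dots,v_r$ of divisorial valuations centred at the origin and of curve valuations. Repetitions are allowed, and a curve valuation is identified with its branch. The collection is \emph{mixed} if both kinds occur. Put $J=G\times\{1,\dots,r\}$ and $v_j=gv_i$ for $j=(g,i)$. Let $\Gamma$ be the union of the branches among the $v_j$. When two collections are compared, primes refer to the second one, and $v_i$, $v_i'$ are assumed to be of the same kind.

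We use the following facts on the valuative tree; see \cite[Chapters 3, 4, 6]{FJ} and \cite{GGP}.

\begin{itemize}
\item Valuations, taken up to proportionality, form a tree with root $o={\rm ord}_0$, order $\le$ and infimum $\wedge$. The skewness $\alpha$ increases strictly from $\alpha(o)=1$ to the value $\infty$ at a branch. For a divisorial or curve valuation $v$, let $b(v)$ be its value on a generic linear form. Put
$$\langle u,v\rangle=b(u)\,b(v)\,\alpha(u\wedge v).$$
If $v$ is a branch, this is the value of $u$ on its equation.
\item Let $m(u)$ be the least multiplicity of a branch $\ge u$. On a segment $[o,v]$ this is a step function, continuous from below, with jumps at divisorial points. The functions $\alpha$ and $m$ on the segment determine its divisorial points and the function $b$.
\item The directions at a divisorial point $u$ are the points of the corresponding exceptional curve $E_u\cong\P^1$. The \emph{multiplicity} of an upward direction is the least multiplicity of a branch in it. The number $n(u)=b(u)/m(u)$ is an integer. If $n(u)>1$, exactly one upward direction has multiplicity $m(u)$; we call it \emph{short}. All other upward directions have multiplicity $b(u)$.
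\end{itemize}

For divisorial $u$ one has the well-known inequality
\begin{equation}\label{ineq}
\langle a,u\rangle\langle u,v\rangle\le\langle a,v\rangle\langle u,u\rangle,
\quad\mbox{with equality if and only if } u\in[a,v].
\end{equation}
Indeed, by symmetry let $a\wedge u\le u\wedge v$. Then $a\wedge u\le a\wedge v$ and $u\wedge v\le u$, and both are equalities exactly when $u\in[a,v]$. We denote by $K_u$ the kernel of the action of $G_u$ on $E_u$.

\begin{definition}
The \emph{$G$-tree} of a collection is $T=\bigcup_{j\in J}[o,v_j]$. An \emph{isomorphism} $\phi:T\to T'$ is an equivariant bijection preserving the order, $\alpha$ and $m$.
\end{definition}

With the points $v_j$ marked, $T$ is equivalent to the minimal $G$-resolution graph. The directions of $T$ at $o$ are its \emph{tangent lines}. The component of $T\setminus\{o\}$ in the direction $p$ is the \emph{tail} $T_p$. If the two actions coincide, an isomorphism sends a special tangent line $p$ to $p$ or to $p^\perp$. It is \emph{straight} if it fixes all special tangent lines.

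As in \cite{Ark}, represent each divisorial $v_i$ by two generic curvettes, that is, by $K_{v_i}$-invariant branches of multiplicity $b(v_i)$ in generic directions at $v_i$. Two collections are \emph{$G$-equivalent} if, for some such choices, a germ of an equivariant homeomorphism sends the branches and curvettes of the first to the corresponding ones of the second. We require it to preserve the orientations of $\C^2$ and of these curves.

Two preparatory statements are needed. Let $\phi$ be straight and let $p$ be a tangent line of $T$. Choose unitary coordinates with $p=\{y=0\}$, and similarly for $\phi(p)$. The group $G_p$ acts by the same diagonal matrices in both systems. Put $x=t^N$ with $N$ sufficiently divisible. Let $R,R'\subset t^{N+1}\C\{t\}$ be the sets of all Puiseux series of the branches in $T_p$ and $T'_{\phi(p)}$. The group
$$\widetilde G_p=\{(\zeta,\eta):{\rm diag}(\zeta^N,\eta)\in G_p\}$$
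acts on them by $y(t)\mapsto\eta\,y(\zeta^{-1}t)$.

\begin{statement}\label{lift}
There is a $\widetilde G_p$-equivariant bijection $R\to R'$ which induces $\phi$ on branches and preserves the orders of differences. Moreover $K_u=K_{\phi(u)}$ for all divisorial $u\in T_p$.
\end{statement}

\begin{proof}
A \emph{disc of level} $k>N$ is a class in $t^{N+1}\C\{t\}$ modulo $t^k$. The order along its generic member is a divisorial point $u$. Its Puiseux exponent $k/N=1+\int_o^u m\,d\alpha$ is preserved by $\phi$. The discs giving $u$ form an orbit of $\Z_N=\{(\zeta,1):\zeta^N=1\}$, so the stabilizer $S$ of a disc maps onto $G_u$. Put $S_0=S\cap\Z_N$. The group $S$ multiplies the coefficient of $t^k$ by the character $\gamma=\eta\zeta^{-k}$. The upward directions at $u$ form the quotient $\C/\gamma(S_0)$, one has $n(u)=|\gamma(S_0)|$, and the short direction, if any, is $0$.

Take $N$ such that the branching points and the divisorial ends of the tails come from discs. By induction on $k$ we lift $\phi$ to equivariant bijections between the discs of level $k$ lying over the two tails, compatibly with inclusions. At level $N+1$ there is one disc.

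Corresponding discs of level $k$ have the same stabilizer $S$. Let $A,A'\subset\C$ be the sets of coefficients whose directions lie in $T$ and $T'$. We must lift the $S$-equivariant bijection $A/S_0\to A'/S_0$ given by $\phi$. If $\gamma(S_0)$ is trivial, there is nothing to do. Otherwise $0$ is the short direction, so it can only correspond to $0$. The group $\gamma(S)$ acts freely on $\C^*$. Hence we can send a representative of each non-zero orbit in $A$ to any point over the required direction and extend by $S$. Doing this for one disc in each $\widetilde G_p$-orbit completes the induction.

For large $k$ we obtain the bijection $R\to R'$. Any given divisorial $u$ comes from a disc for suitable $N$, and the description of the action of $S$ on the directions gives $K_u=K_{\phi(u)}$.
\end{proof}

Call a real function $F_s(z)$, $s\in[0,1]$, $z\in(\C^2,0)$, \emph{admissible} if it is smooth for $z\neq0$ and its derivatives in $z$ of orders $a=0,1,2$ are bounded by ${\rm const}\cdot|z|^{2-a}$. Its Hamiltonian field for the standard symplectic form is
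$$X_F=2i\,(\partial F/\partial\bar x,\ \partial F/\partial\bar y).$$
This field is Lipschitz and vanishes at the origin. So its flow is bi-Lipschitz, and it is smooth and symplectic outside the origin.

\begin{statement}\label{ham}
Let $y_1,\dots,y_n\in t^{N+1}\C\{t\}$ be the Puiseux series of a family of reduced curves. Assume that they converge in a common disc, depend smoothly on $s\in[0,1]$, and that the orders $q_{kl}$ of $y_k-y_l$ do not depend on $s$. Then the family is carried, sheet by sheet, by the flow of an admissible function supported in $\{|y|\le{\rm const}\cdot|x|^{1+1/N}\}$.
\end{statement}

\begin{proof}
Let $B_k(F)$ be the restriction of $(dy-\partial_xy_k\,dx)(X_F)$ to the sheet $y=y_k(x)$. We have to solve the linear equations $B_k(F)=\partial_sy_k$.

Cover a punctured neighbourhood of $x=0$ by discs $\Delta=\{|x-x_0|<|x_0|/4\}$ with bounded overlap. Take a subordinate partition of unity $\beta_\Delta$ whose derivatives of order $a$ are bounded by ${\rm const}\cdot|x_0|^{-a}$. It suffices to solve $B_k(F)=\beta_\Delta\partial_sy_k$ with $F$ supported over ${\rm supp}\,\beta_\Delta$ and with uniform bounds. Divide both coordinates by $\varrho=|x_0|$ and $F$ by $\varrho^2$. This preserves the equations and the second derivatives, so we now need a uniform $C^2$ bound.

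Put $\delta_0=\varrho^{1/N}$ and $\delta_{kl}=\varrho^{q_{kl}/N-1}$, with $\delta_{kk}=0$. The $\delta_{kl}$ form an ultrametric. Write $a=O(\delta)$ if $a/\delta$ and each of its derivatives are bounded independently of $\Delta$ and $s$. Call a tuple $(a_k)$ of functions on $\Delta$ \emph{tame} if
$$a_k=O(\delta_0),\qquad a_k-a_l=O(\delta_{kl}).$$
The tuples $(y_k)$ and $(\beta_\Delta\partial_sy_k)$ are tame, and $|y_k-y_l|\ge\varepsilon\delta_{kl}$ for a constant $\varepsilon>0$. Fix a smooth function $\theta(w)$ equal to $1$ near $0$ and supported in $|w|<\varepsilon$.

Let $(a_l)$ be tame with $a_1=\dots=a_{k-1}=0$. Then $a_k=O(\delta)$ for $\delta=\min(\delta_0,\delta_{k1},\dots,\delta_{k,k-1})$. Put
$$w=\frac{y-y_k(x)}{\delta},\qquad c=\frac{-i\,a_k}{1+|\partial_xy_k|^2},\qquad F=\delta\,\theta(w)\,{\rm Re}(\bar cw).$$
Direct computation gives $B_k(F)=a_k$. We have $F=\delta^2\Phi(x,w)$ and $X_F=\delta V(x,w)$ with $\Phi,V=O(1)$. Thus $F$ is bounded in $C^2$, and it is supported in $|y|\le{\rm const}\cdot\delta_0$.

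If $\delta_{kl}\ge\delta$, in particular if $l<k$, then $B_l(F)=0$. If $\delta_{kl}<\delta$, then $w_l=(y_l-y_k)/\delta=O(1)$, and so $B_l(F)=O(\delta)$. This gives $B_l(F)-B_{l'}(F)=O(\delta_{ll'})$ whenever $\delta_{ll'}\ge\delta$. If $\delta_{ll'}<\delta$, the ultrametric inequality leaves two cases. Either both functions vanish, or $w_l,w_{l'}=O(1)$ and $w_l-w_{l'}=O(\delta_{ll'}/\delta)$. The same estimate follows.

Hence $(a_l-B_l(F))$ is tame and its first $k$ entries vanish. After $n$ such steps the equations are solved. All the formulae are smooth in $s$.
\end{proof}

The implication (b)$\Rightarrow$(a) below is essentially Theorem~1 of \cite{Ark}.

\begin{theorem}\label{lip}
For a fixed action, the following conditions on two collections are equivalent:
\begin{enumerate}
\item[(a)] they are $G$-equivalent;
\item[(b)] there is a straight isomorphism $\phi:T\to T'$ with $\phi(v_i)=v_i'$ for all $i$;
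\item[(c)] they are $G$-equivalent by a bi-Lipschitz homeomorphism which is a $C^\infty$ symplectomorphism outside the origin.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (c) implies (a).

(b)$\Rightarrow$(c). Since $K_u=K_{\phi(u)}$ by Statement~\ref{lift}, and $K_o=Z$, the isomorphism extends to the generic curvettes and their shifts. So we may assume that all the $v_i$ are branches.

Choose representatives $p_a$ of the orbits of non-special tangent lines. Tuples of non-special lines from distinct orbits form a connected set. Join $(p_a)$ to $(\phi(p_a))$ in this set by a smooth path $(U_a(s)p_a)$, with $U_a(s)\in U(2)$ and $U_a(0)=1$. Each $U_a$ is the flow of a Hermitian form depending on $s$. Multiply this form by a function on $\P^1$ with small support, equal to $1$ near $U_a(s)p_a$. Sum over $a$ and over the shifts by $G/Z$. The result is invariant and homogeneous of degree $2$, hence admissible. Its flow is unitary on a cone around each tangent line and is the identity around the special lines. Thus we may assume $\phi(p)=p$ for all $p$.

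For one $p$ in each orbit, let $y_k\mapsto y_k'$ be the bijection of Statement~\ref{lift}. The series $(1-\tau)y_k+\tau y_k'$ define a $G_p$-invariant curve. The orders of their differences are constant outside a finite set of values $\tau\in\C\setminus\{0,1\}$. Join $0$ to $1$ by a smooth path avoiding this set, and take all shifts of the resulting curves. This gives a family of $G$-invariant curves from $\Gamma$ to $\Gamma'$.

Apply Statement~\ref{ham} to each tangent line and add the functions; near the origin their supports meet only at $0$. The equations expressing that a field carries the family are affine and $G$-invariant, so we may average the sum over $G$. The time-one map of its flow is the required homeomorphism.

(a)$\Rightarrow$(b). A homeomorphism $\psi$ preserves the Puiseux characteristics and the intersection numbers of branches \cite{Wall}. So it induces an isomorphism $\phi$ of the trees spanned by the branches, the curvettes and their shifts. A divisorial valuation is the infimum of its two curvettes. It remains to exclude $\phi(p)=p^\perp$ for a special line $p$.

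Let $h\in G_p$ be a non-scalar element of minimal order $q$. All proper subgroups of $\langle h\rangle$ are scalar, so $h$ either is a reflection or acts freely outside the origin. In the first case $\psi$ preserves the mirror, which is $p$ or $p^\perp$, and it preserves tangency to the mirror. Hence $\phi(p)=p$.

In the second case replace $h$ by the power which acts on the line $p^\perp$ by $e^{2\pi i/q}$. Let $f$ be a reduced semi-invariant equation of the union of the branches tangent to $p$, and let $\mu$ be its multiplicity. Its initial form shows that $f\circ h=e^{2\pi i\mu/q}f$. On the infinite cyclic cover
$$\{(z,\theta)\in B_\varepsilon\times\R:\ f(z)=|f(z)|e^{2\pi i\theta}\ne0\}$$
consider $\tilde h(z,\theta)=(hz,\theta+\mu/q)$. This is the only lift of $h$ whose $q$-th power is the deck transformation $\theta\mapsto\theta+\mu$. The map $\psi$ induces an equivariant homotopy equivalence of the complements which preserves oriented meridians. So the image curve has a lift given by the same formula, and the two lifts have equal Lefschetz numbers.

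We compute them by A'Campo's method \cite{AC}. Take the minimal embedded resolution containing $E_o$. The real oriented blow-up of the total transform gives a model of the cover which maps to the exceptional divisor. Filter it by the skeleta of an $h$-invariant triangulation of this divisor. The Lefschetz number is then the integral, with respect to the Euler characteristic, of the Lefschetz numbers of the fibres over the fixed points.

Over a double point the fibre is a union of cylinders, $\tilde h$ acts by translation, and the contribution is zero. Consider a smooth point on a component of multiplicity $\nu$, where $h$ acts on the normal line by $e^{2\pi ik/q}$. The fibre consists of $\nu$ lines, which $\tilde h$ shifts cyclically by $(\mu-\nu k)/q$. The contribution is $\nu$ if $\mu\equiv\nu k\pmod{\nu q}$, and zero otherwise. Since $\nu>\mu$ on all components but $E_o$, this condition means that the point is a line on which $h$ acts by $e^{2\pi i/q}$. The only such line is $p^\perp$. So the Lefschetz number is $\mu$ for a curve tangent to $p$ and $0$ for a curve tangent to $p^\perp$. Hence $\phi(p)=p$.
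\end{proof}

\begin{remark}
One cannot ask in (c) for differentiability at the origin. For four lines, the derivative would be a real linear isomorphism, which preserves their cross-ratio up to conjugation.
\end{remark}

\section{$G$-equivariant Poincar\'e series}\label{sec2}

We recall the definition from \cite{RMC}. A $(G,r)$-set is a $G$-set in which each point $x$ carries a vector $w(x)\in\Z_{\ge0}^r$ and, equivariantly, a character of $G_x$. Only finitely many points may have $w$ below a given bound. The \emph{weight} of $x$ is the vector $W\in\Z^J$ with $W_{(g,i)}=w_i(g^{-1}x)$.

The orbit $O_f$ of $f\in\P\OO_{\C^2,0}$ is a $(G,r)$-set: the point $f$ has weight $(v_j(f))_{j\in J}$ and carries the character of $G_f$ on $\C f$. One puts $O_f=0$ if some $v_j(f)$ is infinite. In the Grothendieck ring of $(G,r)$-sets,
$$P^G=\int_{\P\OO_{\C^2,0}/G}O_f\,d\chi .$$

Take a non-trivial equivariant sequence of blow-ups which resolves $\Gamma$ and creates all the divisorial $v_j$. Let ${\cal D}^\bullet$ be the exceptional divisor without the double points of the total transform. Give each $x\in{\cal D}^\bullet$ the weight and the character of a semi-invariant equation of a $G_x$-invariant curvette at $x$. Stratify ${\cal D}^\bullet/G$ into connected strata $\Xi$ with constant orbit $O_\Xi$. It is shown in \cite[Section 2]{RMC} that $P^G$ is the equivariant Euler characteristic of the space of effective divisors on ${\cal D}^\bullet$. In terms of symmetric powers (cf.\ \cite{RMC2}),
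\begin{equation}\label{acampo}
P^G=\prod_\Xi\left(1+O_\Xi+S^2O_\Xi+\cdots\right)^{\chi(\Xi)}.
\end{equation}
The mixed case follows from the divisorial one. Indeed, replace each branch by the divisor created by $N$ further blow-ups along it. For large $N$ this changes neither side in any given bounded range of weights.

By induction on the total weight $\sum_jW_j$, formula (\ref{acampo}) shows that $P^G$ and
$$L=\sum_\Xi\chi(\Xi)\,O_\Xi$$
determine each other. The element $L$ is the equivariant Euler characteristic of ${\cal D}^\bullet$. As in the Burnside ring, it is determined by its \emph{marks}. These are the Euler characteristics of the sets of $H$-fixed points with a given weight and a given character of $H$, for all subgroups $H\subset G$.

We now express $L$ in terms of $T$. Let $\val(u)$ be the number of directions of $T$ at $u$.

\begin{definition}
A divisorial point $u\in T$ is a \emph{node} if at least three directions at $u$ lie in $T$ or are short. The \emph{vertices} of $T$ are its nodes and its divisorial points with $\val\le1$.
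\end{definition}

For divisorial $u\in T$ put $M(u)=(\langle u,v_j\rangle)_{j\in J}$. For $\mu\in\{m(u),b(u)\}$, let $E(u,\mu)\subset E_u$ be the set of upward directions of multiplicity $\mu$ not lying in $T$. For $H\subset G_u$ put $e(u,\mu,H)=\chi(E(u,\mu)^H)$. One has
\begin{equation}\label{two}
\chi(E_u^H)=2\ \mbox{ if $H$ is Abelian},\qquad \chi(E_u^H)=0\ \mbox{ otherwise}.
\end{equation}
For $u=o$ this is linear algebra. For $u\ne o$ the group $G_u$ is Abelian and fixes the downward direction. It follows that the numbers $e(u,\mu,H)$ depend only on the $G$-tree. Let $\lambda_p$ be the character of $G_p$ on the linear form vanishing on $p$.

\begin{statement}\label{log}
Give a direction in $E(u,\mu)$ the weight $\frac{\mu}{b(u)}M(u)$ and the character $\lambda_p^{\mu}$, where $p$ is the tangent line of the branches in this direction. Then $L$ is the equivariant Euler characteristic of $\coprod E(u,\mu)$, where $u$ runs over the vertices and the root. At all other points $e(u,\mu,H)=0$.

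Different pairs $(u,\mu)$ in this union have different weights. Weights at different points are proportional only if both points are $\le\bigwedge_jv_j$, and then the greater point has the greater weights.
\end{statement}

\begin{proof}
The dual graph of the minimal resolution containing $E_o$ is a subdivision of $T$, with a chain attached in each short direction not lying in $T$ (see \cite[Chapter 6]{FJ}). A component $E_u$ with $u\in T$ meets ${\cal D}^\bullet$ in $E(u,b(u))$. An attached chain gives copies of $\C^*$, whose marks vanish, and one copy of $\C$, which has the marks of a point. The curvettes of this last component have multiplicity $m(u)$. A curvette of multiplicity $\mu$ leaving $T$ at $u$ has the stated weight. The initial form of its equation is the $\mu$-th power of a linear form, which gives the character. At a point other than a vertex or the root, the directions outside $T$ form $\C^*$ with both punctures fixed by $G_u$, so $e=0$.

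Suppose that $M(u)$ and $M(u')$ are proportional and $u\neq u'$. Then the ratio $\alpha(u\wedge v_j)/\alpha(u'\wedge v_j)$ does not depend on $j$. If $u$ and $u'$ were incomparable, it would be greater than $1$ for $v_j\ge u$ and less than $1$ for $v_j\ge u'$. So let $u<u'$. The ratio equals $\alpha(u)/\alpha(u')$ exactly when $v_j\ge u'$, hence all $v_j\ge u'$. The point $u$ is then the root or a node with one upward direction in $T$. This direction is not short, and therefore $b(u)\alpha(u)<m(u')\alpha(u')$.
\end{proof}

Forgetting the action and the characters turns $L$ into an integer combination $\bar L$ of weights. The weights with non-zero coefficient will be called \emph{terms}. We shall use three properties of $\bar L$.

\begin{itemize}
\item Only vertices give terms. Each vertex $u$ gives at least one, and the coefficients of its terms add up to $2-\val(u)$. So the sum of all coefficients is $2$ minus the number of branches of $\Gamma$.
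\item The terms with negative coefficient are the vectors $M(u)$ of the nodes.
\item Deleting some divisorial $v_j$ amounts to deleting their coordinates from $\bar L$, since the same resolution can be used.
\end{itemize}

\begin{remark}
It is asked in \cite{Ark} whether the equivariant topology determines $P^G$. For a fixed action and oriented equivalence this follows from Theorem~\ref{lip} and Statement~\ref{log}. The orientations are needed. Let $\Z_3$ act by ${\rm diag}(\zeta,\zeta^{-1})$. The equivariant map $(x,y)\mapsto(\bar y,\bar x)$ interchanges the axes, whose series have different characters.
\end{remark}

\section{$G$-Poincar\'e series and $G$-trees}\label{sec3}

\begin{definition}
The \emph{base} of a branch $C\subset\Gamma$ is the node $u$ nearest to $C$, or the root if $T$ has no nodes. The segment $(u,C]$ is the \emph{arm} of $C$. If $v_j$ lies on an arm with base $u$, put $u_j=u$ and $c_j=\langle v_j,u\rangle/\langle u,u\rangle$. Otherwise put $u_j=v_j$ and $c_j=1$. We call $c_j$ the \emph{coefficient} of $v_j$.
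\end{definition}

All the $u_j$ are divisorial, and (\ref{ineq}) gives
\begin{equation}\label{shadow}
\langle a,v_j\rangle=c_j\langle a,u_j\rangle\quad\mbox{for $a\in T$, unless $a$ and $v_j$ lie on the same arm}.
\end{equation}
The function $m$ is constant on an arm. There are three kinds of arms with base $u$.

\begin{itemize}
\item An \emph{ordinary} arm leaves $u$ in an upward direction of multiplicity $b(u)$. Its branch has coefficient $1$.
\item A \emph{short} arm leaves $u$ in the short direction. Its branch has coefficient $1/n(u)$.
\item A \emph{descending} arm passes through the root. Its branch is smooth and has coefficient $1/(b(u)\alpha(u))$.
\end{itemize}

The coefficient of the branch determines the kind of the arm, since $b(u)\alpha(u)>n(u)$ for $u\ne o$. At most one arm at $u$ is short and at most one is descending.

A mixed collection is \emph{degenerate} if $T$ has no nodes and every branch of $\Gamma$ is $G$-invariant. Then, in suitable coordinates diagonalizing the action, the divisorial $v_i$ are monomial and $\Gamma$ is $\{y=0\}$ or $\{xy=0\}$. In the first case $L$ is one point with the weight and the character of $x$. In the second case $L=0$. This describes all coincidences of series among degenerate collections.

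The only other mixed collections without nodes have two smooth transversal branches interchanged by some element. Its two fixed lines then give $L\neq0$. So the series recognizes degenerate collections.

\begin{theorem}\label{tree}
Consider two non-degenerate collections, for possibly different faithful actions of $G$. If they are mixed and $\Gamma$ is irreducible, assume that $c_j=c_j'$ for the branches. Their $G$-Poincar\'e series coincide if and only if there is an isomorphism $\phi:T\to T'$ such that:
\begin{enumerate}
\item[1)] $\phi(u_j)=u_j'$ and $c_j=c_j'$ for all $j$;
\item[2)] the sets $E(o,1)$ and $E'(o,1)$, with their characters, have the same equivariant Euler characteristic;
\item[3)] if $u\in T_p$ and $e(u,\mu,H)\ne0$, then $\lambda_p^{\mu}=(\lambda'_{\phi(p)})^{\mu}$ on $H$.
\end{enumerate}
In particular, the series of an arbitrary collection of branches determines the minimal $G$-resolution graph of $\Gamma$.
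\end{theorem}

\begin{proof}
Let $\phi$ satisfy 1). By (\ref{shadow}) it preserves $M(u)$ for all $u$ outside the arms. It also preserves the numbers $e(u,\mu,H)$. Points on arms contribute nothing to $L$. This includes the root when it lies on an arm: its two directions are then fixed by $G$, and both sides in 2) vanish. So by Statement~\ref{log}, $L=L'$ is equivalent to 2) and 3).

It remains to construct $\phi$ with property 1) when $L=L'$. The existence of nodes and the number of branches are read from $\bar L$. Suppose first that $\Gamma\ne\emptyset$ and there are no nodes. Then $u_j=o$ and $c_j=b(v_j)$ for all $j$. Either all $v_j$ are smooth branches and $c_j=1$, or $(c_j)$ is the only weight occurring in $L\ne0$. In this case we pass to Step~5. If $\Gamma=\emptyset$, we start at Step~4.

\smallskip
\emph{Step 1: the bases of the branches.} Let $v_j$ be a branch and $u=u_j$. For a term $W$ coming from a vertex $a$, formulae (\ref{ineq}) and (\ref{shadow}) give
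\begin{equation}\label{ratio}
\frac{W_k}{W_j}\ge\frac{M_k(u)}{M_j(u)},\quad\mbox{with equality if and only if } u\in[a,u_k].
\end{equation}
So the terms proportional to $M(u)$ are those which minimize all the ratios $W_k/W_j$ at once. By Statement~\ref{log}, any other node giving such a term lies on $[o,v_j]$ together with $u$, hence below $u$. Thus $M(u_j)$ is the greatest of these terms with negative coefficient, and it is determined by $\bar L$.

\smallskip
\emph{Step 2: the coefficients of the branches.} For branches $v_j$, $v_k$, formula (\ref{shadow}) gives
\begin{equation}\label{coef}
\frac{c_j}{c_k}=\frac{M_j(u_k)}{M_k(u_j)},\qquad \langle v_j,v_k\rangle=c_jM_k(u_j)\ \mbox{ if } v_j\ne v_k .
\end{equation}
So these coefficients are determined up to a common factor. If all the valuations are branches, a maximal node carries an ordinary arm. Then $\max c_j=1$, which fixes the factor.

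Let the collections be mixed and $\Gamma$ reducible. There are indices of branches $j,k$ with $v_j\ne v_k$ and $v_j'\neq v_k'$, because a union of two equivalence relations contains all pairs only if one of them does. Delete the divisorial valuations. The two collections of branches still have the same $\bar L$. If they have no nodes, then $\langle v_j,v_k\rangle=\langle v_j',v_k'\rangle=1$. Otherwise these intersection numbers are equal by the case just treated and (\ref{coef}). Now (\ref{coef}) for the full collections gives $c_j=c_j'$. For irreducible $\Gamma$ this equality is assumed.

\smallskip
\emph{Step 3: the other coefficients and the number of arms.} Keep the notation of Step~1. Let $V_k$ be the set of terms for which (\ref{ratio}) is strict. It comes from the vertices lying in the same direction from $u$ as $u_k$. A component of $T\setminus\{u\}$ without vertices is an arm, and an arm contains no $u_k$. Hence $V_k$ is empty exactly when $u_k=u$, and then $c_k=c_jM_k(u)/M_j(u)$. If $u_k$ is not a base, then $c_k=1$. So all the coefficients are determined.

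The number $q$ of distinct non-empty sets $V_k$ is the number of directions at $u$ containing some $u_k$. Apart from these and the arms, $T\setminus\{u\}$ can have only one more component, namely $[o,u)$. The coefficients of the terms of that component add up to $1$. Therefore the coefficients of the terms outside $\bigcup_kV_k$ add up to
$$2-q-\#\{\mbox{arms with base } u\}.$$
This determines the number of arms at $u$. The non-ordinary ones have distinct coefficients, which occur among the known $c_k$ of the branches. So we know the number of arms at $u$ with each coefficient.

\smallskip
\emph{Step 4: the tree $T_0=\bigcup_k[o,u_k]$.} It is obtained from $T$ by removing the arms; of a descending arm one removes only the part beyond the root. Removing the arm of a branch $C$ with base $u$ and coefficient $c$ frees one direction. Its weight with respect to $\{u_k\}$ is $(\langle C,u_k\rangle)_k=(cM_k(u)/c_k)_k$. So the element $\bar L_0$ of the divisorial collection $\{u_k\}$ is obtained from $\bar L$ by dividing the $k$-th coordinates by $c_k$ and adding these weights. Hence $\bar L_0=\bar L_0'$.

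That $\bar L_0$ determines $T_0$ is the theorem of \cite{FAOM}. We give a proof which allows repetitions. Delete all valuations but $v=u_k$. If $v=o$, there remains one term, with coefficient $2$. Otherwise let $a_1<\dots<a_g$ be the jumps of $m$ on $[o,v)$. The terms, in increasing order, are $b(v)$ times
$$1,\ m(a_1)\alpha(a_1),\ b(a_1)\alpha(a_1),\ \dots,\ m(a_g)\alpha(a_g),\ b(a_g)\alpha(a_g),\ m(v)\alpha(v).$$
The function $m$ starts at $1$ and jumps to $b(a_i)$ after $a_i$. So the terms determine $\alpha$ and $m$ on $[o,v]$. Next, by (\ref{ineq}) the maximum of $W_k/W_l$ over the terms of $\bar L_0$ is $\langle u_k,u_k\rangle/\langle u_k,u_l\rangle$; it is attained at an end $a$ of $T_0$ with $u_k\in[a,u_l]$. This determines $\alpha(u_k\wedge u_l)$.

We obtain a unique bijection $\phi:T_0\to T_0'$ preserving the order, $\alpha$ and $m$, with $\phi(u_k)=u_k'$. By uniqueness it is equivariant.

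\smallskip
\emph{Step 5: the arms.} The short and the descending arms are recognized by their coefficients, so $\phi$ extends over them in a unique, hence equivariant, way. Let $u$ be a base and $H\subset G_u$. By Statement~\ref{log}, the marks of $L$ in the weight $M(u)=M'(\phi(u))$ give
$$e(u,b(u),H)=e'(\phi(u),b(u),H).$$
The complement of $E(u,b(u))$ in $E_u$ consists of the directions in $T_0$, the short direction and the ordinary arms. By (\ref{two}), $H$ fixes equally many ordinary arms at $u$ and at $\phi(u)$. So these two $G_u$-sets of arms are isomorphic. Choose an isomorphism for one base in each orbit and extend by $G$. This completes the construction of $\phi$.
\end{proof}

\begin{remark}
The assumption made for irreducible $\Gamma$ cannot be omitted. Let $G$ be trivial and $v_1=\{y=0\}$. Let $v_2$ have key polynomials $x$, $y$, $y^a-x^7$ with values $6$, $42/a$, $43$. For both $a=2$ and $a=3$ one gets $\bar L=[(1,6)]-[(7,42)]+[(7,43)]$, whereas $c_1=1/a$.

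In general the missing number $1/c_j$ is an integer not exceeding $b(u_j)\alpha(u_j)\le\max_kM_k(u_j)$. So the series leaves finitely many values for it.
\end{remark}

The next statement uses the idea of \cite{Ark} of reading a character from a smooth invariant curvette.

\begin{statement}\label{action}
Let $\phi$ satisfy 1)--3). If $H\subset G_p$ preserves no smooth branch in the tail $T_p$, then $\lambda_p=\lambda'_{\phi(p)}$ on $H$. If all smooth branches of $\Gamma$ have trivial isotropy groups, the two representations of $G$ are isomorphic.
\end{statement}

\begin{proof}
Let $u$ be maximal among the $H$-fixed points of $T_p$ with $m=1$. It is not a branch, so it is divisorial. The $H$-fixed upward directions of multiplicity $1$ at $u$ form a point or an affine line. By maximality none of them lies in $T$. Thus $e(u,1,H)=1$ and 3) applies.

The trace of $g\neq1$ on the linear forms is $\int_{(\P^1)^g}\lambda_p(g)\,d\chi$. The contributions of the tangent lines agree for the two actions by the first assertion. Those of the other lines agree by 2).
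\end{proof}

\section{$G$-Poincar\'e series and $G$-topology of curves and divisors}\label{sec4}

From now on the action is fixed.

\begin{example}
Let $\Z_6$ act by scalars and let $g$ have order $3$. Put $A=\{y=x^3\}$ and $B=\{y=x^3+x^4\}$. The collections $(A,gB)$ and $(B,gA)$ have the same $T$, $u_j$ and $c_j$, hence the same series. The isotropy groups of $A$ and $B$ differ. So an equivariant homeomorphism sending $A\cup gB$ to $B\cup gA$ would send $A$ to $gA$ and $B$ to $g^{-1}B$. This is impossible, since $\langle A,B\rangle=4$ and $\langle gA,g^{-1}B\rangle=3$.

Both collections satisfy the assumptions of \cite[Theorem 4]{Ark}. That theorem therefore fails for the union of the given branches. We shall see that it holds for the invariant curve $\Gamma$ under a weaker assumption.
\end{example}

Let $p=\{y=0\}$ be a special tangent line, and let $G_p$ act by ${\rm diag}(\xi,\eta)$.

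\begin{definition}
The tail $T_p$ is \emph{reversible} if it contains a smooth $G_p$-invariant branch $Y$ and, for each node $u\in(o,Y)$ with $\alpha(u)=k/l$ in lowest terms, the kernels of the characters $\eta^l\xi^{-k}$ and $\xi^l\eta^{-k}$ lie in $Z$. The pair $\{p,p^\perp\}$ is \emph{reversible} if both lines are tangent lines of $T$ and both tails are reversible.
\end{definition}

Examples 1 and 2 of \cite{Ark} have reversible pairs.

\begin{theorem}\label{fibre}
Let two collections for the same action satisfy the assumptions of Theorem~\ref{tree}. Their series coincide if and only if there is an isomorphism $\phi:T\to T'$, with $\phi(u_j)=u_j'$ and $c_j=c_j'$ for all $j$, which fixes every special tangent line outside the reversible pairs.

Given the first collection, each $G$-invariant set of reversible pairs is the set of pairs interchanged by such a $\phi$ for a suitable second collection.
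\end{theorem}

\begin{proof}
Let $\phi$ satisfy 1). A non-scalar Abelian subgroup fixes two lines $p$, $p^\perp$, and $\lambda_p\ne\lambda_{p^\perp}$ on it. So 2) says that $T$ and $T'$ have the same special tangent lines. Condition 3) is automatic on $T_p$ if $p$ is non-special or $\phi(p)=p$.

Assume 2) and 3), and let $\phi(p)=p^\perp$ for a special $p$. Then $p^\perp$ is a tangent line of $T$ and $\phi(p^\perp)=p$. By Statement~\ref{action}, $T_p$ contains a smooth $G_p$-invariant branch $Y$. After a $G_p$-equivariant change of coordinates, $Y=\{y=0\}$. A node $u\in(o,Y)$ with $\alpha(u)=k/l$ is monomial, $b(u)=l$, and $y^l/x^k$ is a coordinate on $E_u$. The same applies to $\phi(Y)$ with $x$ and $y$ interchanged. Thus
$$K_u=\ker(\eta^l\xi^{-k}),\qquad K_{\phi(u)}=\ker(\xi^l\eta^{-k}).$$
Since $u$ is a node, $T$ has a direction at $u$ other than $0$ and $\infty$. Its isotropy group is $K_u$, so $K_u=K_{\phi(u)}$. Also $e(u,l,K_u)<0$, so 3) gives $\xi^l=\eta^l$ on $K_u$. Hence $\xi^k=\eta^k$ on $K_u$ as well, and $K_u\subset Z$. So $T_p$ is reversible, and by symmetry so is $T_{p^\perp}$.

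Conversely, let $\phi$ move only special lines of reversible pairs. Then 2) holds. Let $T_p$ be reversible, $u\in T_p$ and $e(u,\mu,H)\ne0$. If $u\in(o,Y)$, then $u$ is a node and $H\subset K_u$. Otherwise $u\wedge Y$ is a node and $H\subset K_{u\wedge Y}$. In both cases $H\subset Z$, and 3) holds.

For the last assertion we embed a reversible tail $T_p$ equivariantly in the direction $p^\perp$. Use the coordinates above. The maps $\sigma_\tau(x,y)=(\tau y,x)$, $\tau\in\C^*$, commute with $Z$ and all agree on the segment $[o,Y]$. In each $G_p$-orbit of components of $T_p\setminus[o,Y]$ choose one component, attached at a node $u$, and map it by $\sigma_\tau$ with its own generic $\tau$. The directions of the component and of its image have the same isotropy group $\{z\in Z:z^{k-l}=1\}$. By genericity the images of different chosen components lie in different orbits of directions. So the map extends to a $G_p$-equivariant embedding preserving $\alpha$ and $m$.

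Do this for one line in each $G$-orbit of lines to be moved, extend by $G$, and keep the other tails fixed. This defines $\phi$, and we put $v_i'=\phi(v_i)$.
\end{proof}

\begin{theorem}\label{main}
Let the action be fixed. Consider a collection which is not mixed or whose curve $\Gamma$ is reducible. (For non-Abelian $G$ this is no restriction.)

\smallskip
{\rm (A)} Let the collection be non-degenerate, and let $s\le3$ be the number of orbits of reversible pairs. The series leaves at most $2^s$ possibilities for the curve $\Gamma$ together with the valuations $u_1,\dots,u_r$, up to an equivariant bi-Lipschitz symplectic homeomorphism. It leaves only one if no non-scalar element preserves each of two transversal smooth branches of $\Gamma$.

\smallskip
{\rm (B)} Every collection with the same series is $G$-equivalent to the given one if and only if the following conditions hold:
\begin{enumerate}
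\item[(i)] no divisorial $v_i$ lies on an arm or is the base of an arm;
\item[(ii)] if two or more ordinary arms have a common base $u$, each of their branches has isotropy group $K_u$ and is a shift of $v_i$ for exactly one $i$;
\item[(iii)] there is no reversible pair.
\end{enumerate}
In this case the equivalence can be chosen bi-Lipschitz and symplectic.
\end{theorem}

\begin{proof}
(A) Suppose that the isomorphisms of Theorem~\ref{fibre} onto two trees $T'$, $T''$ interchange the same pairs. Then the induced isomorphism $T'\to T''$ is straight. Apply Theorem~\ref{lip} to the collections formed by all the branches and the $u_i$.

(B) A degenerate collection with reducible $\Gamma$ violates (i), and its series $P^G=1$ does not determine it. So let the collection be non-degenerate.

Assume (i)--(iii), and let $\phi$ be given by Theorem~\ref{fibre}. It is straight by (iii). If $v_i$ is divisorial, then by (i) $v_i=u_i$ is not a base. Hence $u_i'$ is not a base either, and $v_i'=u_i'=\phi(v_i)$. If $v_i$ is a branch and no other branch has the same base and coefficient, then again $\phi(v_i)=v_i'$.

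There remain the ordinary arms over an orbit of bases $Gu$ as in (ii). The indices $i$ of their branches are the same for both collections. They correspond bijectively to the orbits of these arms in $T$. The tree $T'$ has the same number of such orbits, and each contains some branch $v_i'$. So the correspondence is bijective for $T'$ too. All ordinary arms at $u_i$, and hence at $u_i'$, have isotropy group $K_{u_i}$. We can therefore redefine $\phi$ on these arms by $gv_i\mapsto gv_i'$. It remains straight, since for $u=o$ these arms have non-special directions. Theorem~\ref{lip} gives the required equivalence.

For the converse we construct, in each case, an inequivalent collection with the same series.

If (iii) fails, take the collection $v_i'=\phi(v_i)$ constructed in Theorem~\ref{fibre}. The only isomorphism sending each $v_i$ to $v_i'$ is $\phi$, and it is not straight.

If (i) fails, let a divisorial $v_i$ lie on $[u,C]$, where $C$ is a branch with base $u$ and coefficient $c$. The ratio $c_i/c=\langle v_i,u\rangle/\langle C,u\rangle$ is an integer. Indeed, it equals $b(v_i)\alpha(v_i)$, with $m(v_i)=1$, on the part $[o,u]$ of a descending arm, and $b(v_i)/b(C)$ in all other cases. For divisorial $v$ near $C$ the same ratio equals $n(v)$, which takes every positive integer value arbitrarily close to $C$. So we can replace $v_i$ by a point of greater skewness without changing $T$, the $u_j$ or the $c_j$.

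If (ii) fails, let $A$ be a branch violating it and let $B\ne A$ be the branch of another ordinary arm at $u$. Suppose first that $v_i=gA$ and $v_k=g'A$ with $i\ne k$. Replace $v_k$ by $g'B$. This keeps $T$, the $u_j$ and the $c_j$, but destroys the relation $g^{-1}v_i=g'^{-1}v_k$.

Suppose now that $G_A\ne K_u$. Then no straight automorphism of $T$ sends $A$ to $B$. For $u=o$ the tangent line of $A$ is special. For $u\ne o$ at most one upward direction has isotropy group other than $K_u$. Replace some $v_i=gA$ by $gB$. If $B\notin GA$, replace also some $v_k=g'B$ by $g'A$. Again $T$, the $u_j$ and the $c_j$ are unchanged, and the new collection is inequivalent by Theorem~\ref{lip}.
\end{proof}

\begin{remarks}
{\bf 1.} For divisorial valuations conditions (i)--(iii) are empty, and Statement~\ref{action} recovers the action. So the series determines the action and the collection up to an equivariant bi-Lipschitz symplectic homeomorphism. This strengthens \cite[Theorem 3]{Ark}.

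{\bf 2.} The bound $8$ in (A) is attained. Let $G\subset SU(2)$ be the quaternion group. For each of its three cyclic subgroups of order $4$, take the branches $y=0$ and $y=x^2$ in coordinates diagonalizing it. Each tail has one node, with $\alpha=2$. The characters $\eta\xi^{-2}=\xi^{-3}$ and $\xi\eta^{-2}=\xi^3$ are faithful, so all three pairs are reversible. The eight resulting collections have the same series. Any two of them place some $u_i$ in different special tails, so they are inequivalent by Theorem~\ref{lip}.
\end{remarks}

\end{document}
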